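\documentclass[12pt]{article}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\id{\mathrm{id}}
\def\bC{\mathbf{\overline{C}}}
\begin{document}
\title{Invariant curves and the Schwarz function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A short proof is given of Eremenko's semiconjugacy theorem for Jordan
analytic invariant curves of rational functions. It applies to every
such curve that meets the Julia set.

Keywords: rational functions, invariant curves, analytic continuation.

MSC 30D05, 37F10.
\end{abstract}

Fatou ended his memoir \cite[p.~314]{F} by proposing the study of the
analytic curves which a rational function maps into themselves.
The obvious examples are circles and level curves in rotation domains.
Other Jordan curves were found by Eremenko \cite{E12} and M\"uller
\cite{Mu}; for curves with self-intersections see Sun \cite{S}.

In what follows, $f$ is a rational function of degree at least $2$, and
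$J(f)$ is its Julia set. A {\em Jordan analytic curve} $\gamma\subset\bC$
is the image of the unit circle under a map which is univalent in a
neighborhood of this circle. It is {\em invariant} if
$f(\gamma)\subset\gamma$. An {\em endomorphism} of a Riemann surface is
a non-constant holomorphic map of this surface into itself.

The main theorem of \cite{E12} concerns a Jordan analytic invariant
curve $\gamma$ which contains a repelling periodic point, and on which
$f$ is not a homeomorphism. It is also assumed there either that
$\gamma$ is free of critical and neutral rational fixed points, or that
$\gamma\subset J(f)$. The conclusion is that the multiplier of the
periodic point is real, and that $h\circ g=f^n\circ h$ for some $n$.
Here $g$ is an endomorphism of a non-hyperbolic Riemann surface $S$,
commuting with an anti-conformal involution of $S$, and the holomorphic
map $h:S\to\bC$ sends all fixed points of the involution into $\gamma$.
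The substance of the theorem is that $g$ can be taken non-injective:
otherwise a linear map $g$ and a Poincar\'e function $h$ would do.

We give a simpler proof, which also yields a stronger statement.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $\gamma$ be a Jordan analytic invariant curve
of $f$ which meets $J(f)$. Then all periodic points on $\gamma$ have
real multipliers. Moreover, for $S=\bC$ or $S=\C^*$, there are an
endomorphism $g$ of $S$ commuting with $s(z)=1/\overline{z}$, and a
holomorphic map $h:S\to\bC$, such that
\begin{equation}\label{semi}
h\circ g=f\circ h,
\end{equation}
$h$ is univalent near the circle $X$ of fixed points of $s$, and
$h(X)=\gamma$.}
\vspace{.1in}

\noindent
{\bf Corollary.} {\em If $f$ is not a Latt\`es map, then every Jordan
analytic invariant curve of $f$ which meets $J(f)$ is algebraic.}
\vspace{.1in}

Repelling periodic points belong to $J(f)$, so Theorem 1 contains
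Eremenko's theorem, with $n=1$. As $g\vert_X$ is conjugate to
$f\vert_\gamma$, the map $g$ is non-injective whenever $f\vert_\gamma$
is not a homeomorphism.

The proof in \cite{E12} first finds a Poincar\'e function which is not
injective on the real line, by a case analysis of the dynamics on
$\gamma$. It then constructs a minimal invariant analytic equivalence
relation in $\C$, and applies a factorization theorem for such relations.
None of these steps is needed here. We take the Riemann surface of the
Schwarz function of $\gamma$, the analytic function which equals
$\overline{z}$ on $\gamma$. Both $f$ and the reflection in $\gamma$ act
on this surface, and the Schwarz lemma shows that it is not hyperbolic.
Beyond elementary function theory and covering spaces, the proof of
Theorem 1 uses only the uniformization theorem and Montel's theorem.

The closest earlier argument is due to Inou \cite{I}; see also Ji and
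Xie \cite[Section~2]{JX}. Given a local conjugacy between two rational
functions, Inou builds a Riemann surface with an endomorphism from the
forward images of its graph under the product map. A repelling fixed
point then shows that this surface is not hyperbolic. The use of the
product map below is his idea, and our deduction of the Corollary
follows the same plan as these papers. In fact, when $\gamma$ contains a
repelling periodic point and $f\vert_\gamma$ is not injective, the
Corollary can be obtained by applying \cite[Theorem~2.1]{JX} to the
Schwarz function. We do not use Inou's construction. The classical
surface of Weierstrass is defined without any iteration, and one lifting
property gives both the endomorphism and the involution.
\vspace{.1in}

{\em Proof of Theorem 1}. If $a\in\gamma$ has period $n$, then the
derivative of $f^n$ at $a$ maps the tangent line of $\gamma$ into itself.
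So the multiplier is real.

Let $\varphi$ be a univalent map of an annulus $1/r<|t|<r$ which sends
the unit circle onto $\gamma$. Its image $V$ omits more than two points,
and $\sigma(\varphi(t))=\varphi(1/\overline{t})$ defines an
anti-conformal involution $\sigma$ of $V$ which fixes every point of
$\gamma$. Choose a domain $U$ with $\gamma\subset U\subset V$ and
$f(U)\subset V$. Define a map $\phi:V\to\bC^2$ and two self-maps of
$\bC^2=\bC\times\bC$ by
$$\phi(z)=\left(z,\overline{\sigma(z)}\right),\quad
P(z,w)=\left(f(z),\overline{f(\overline{w})}\right),\quad
\tau(z,w)=(\overline{w},\overline{z}).$$
The maps $\phi$ and $P$ are holomorphic, and $\tau$ is anti-holomorphic.
As $\phi(z)=(z,\overline{z})$ on $\gamma$, the identities
\begin{equation}\label{graph}
P\circ\phi=\phi\circ f,\qquad \tau\circ\phi=\phi\circ\sigma
\end{equation}
hold on $\gamma$, and therefore in $U$.

We continue $\phi$ analytically. Call a map of a connected Riemann
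surface into $\bC^2$, or a germ of such a map, {\em admissible} if it is
holomorphic and neither of its coordinates is constant. The following
lemma is the classical construction of the Riemann surface of an
analytic function, with algebraic branch points included
\cite[\S\S2--3]{W}. We prove it for completeness.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em There are a disjoint union $W$ of Riemann surfaces
and a map $\pi:W\to\bC^2$, admissible on each component, such that every
admissible map $\psi$ has a unique lift, that is, a holomorphic map
$\tilde\psi$ into $W$ with $\pi\circ\tilde\psi=\psi$.}
\vspace{.1in}

{\em Proof.} The letter $e$ will denote injective admissible germs at
$0\in\C$, and $u$ will denote non-constant holomorphic germs
$(\C,0)\to(\C,0)$. Let $W$ be the set of classes $[e]$ of the germs $e$
modulo conformal changes of the variable fixing $0$, and put
$\pi[e]=e(0)$. We need two remarks.

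(i) {\em Every admissible germ $\psi$ at $0$ has the form $e\circ u$.}
In suitable local coordinates, $\psi(t)=(t^m,q(t))$. The $m$-th roots of
unity $\omega$ with $q(\omega t)\equiv q(t)$ form a group. If $k$ is its
order, then $\psi$ is a holomorphic function of $t^k$. This function is
injective near $0$, because the other $m$-th roots of unity satisfy
$q(\omega t)\neq q(t)$ for small $t\neq0$.

(ii) {\em If $e_1\circ u_1=e_2\circ u_2$, then $[e_1]=[e_2]$.}
For a small disc $D$ about $0$, the map $c=e_2^{-1}\circ e_1$ is a
bijection of $u_1(D)$ onto $u_2(D)$, and $c\circ u_1=u_2$. As $u_1$ is
open, and locally invertible in $D\setminus\{0\}$, the map $c$ is
continuous, and holomorphic away from $0$. So it is conformal.

If $e$ is injective in a disc, then $\tilde e(t)=[e(t+\cdot)]$ maps this
disc injectively into $W$, and $\pi\circ\tilde e=e$. We take these maps
as charts. They are compatible: if $\tilde e_1(t_1)=\tilde e_2(t_2)$,
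then $e_1=e_2\circ c$ near $t_1$ with a conformal $c$, so
$\tilde e_1=\tilde e_2\circ c$ near $t_1$.

To see that $W$ is Hausdorff, suppose that $[e_1]\neq[e_2]$ have no
disjoint neighborhoods. Then $e_1(0)=e_2(0)$, we may take
$e_i(t)=(t^{m_i},q_i(t))$ in local coordinates, and
$e_1(t_\nu)=e_2(t'_\nu)$ for some non-zero $t_\nu,t'_\nu\to0$.
Write $t_\nu=\zeta_\nu^{m_2}$. Along a subsequence,
$t'_\nu=\omega\zeta_\nu^{m_1}$ with a fixed $m_2$-th root of unity
$\omega$. Hence $e_1(\zeta^{m_2})\equiv e_2(\omega\zeta^{m_1})$, which
contradicts (ii).

Finally, let $x$ be a point of the domain of $\psi$, and use a local
coordinate centered at $x$. By (i), $\psi=e\circ u$ has the lift
$\tilde e\circ u$ near $x$. Any lift can be written near $x$ as
$\tilde e_1\circ u_1$, and by (ii) its value at $x$ is $[e_1]=[e]$.
So lifts are unique, and the local lifts fit together. The lemma is
proved.
\vspace{.1in}

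By passing to the conjugate conformal structure on the domain, we see
that an anti-holomorphic map with non-constant coordinates has a unique
anti-holomorphic lift.

Let $j:V\to W$ be the lift of $\phi$, and let $S$ be the component of
$W$ containing $j(V)$. On $S$, let $h$ be the first coordinate of $\pi$,
let $g$ be the lift of $P\circ\pi$, and let $s$ be the anti-holomorphic
lift of $\tau\circ\pi$. By (\ref{graph}) and the uniqueness of lifts,
\begin{equation}\label{local}
h\circ j=\id\ \mbox{ in } V,\qquad
g\circ j=j\circ f\ \mbox{ and }\ s\circ j=j\circ\sigma\ \mbox{ in } U.
\end{equation}
The connected sets $g(S)$ and $s(S)$ thus meet $S$, so $g$ and $s$ map
$S$ into itself. By (\ref{local}), the identities
\begin{equation}\label{global}
h\circ g=f\circ h,\qquad g\circ s=s\circ g,\qquad s\circ s=\id
\end{equation}
hold on the Jordan curve $j(\gamma)$, and therefore everywhere on $S$.

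Next we observe that
\begin{equation}\label{trap}
\mbox{no open set $N$ with $j(\gamma)\subset N\subset j(V)$ satisfies
$g(N)\subset N$.}
\end{equation}
Otherwise $f$ would map the neighborhood $h(N)\subset V$ of $\gamma$
into itself, and by Montel's theorem $\gamma$ would not meet $J(f)$.
If $S$ were hyperbolic, then $g$ would not increase hyperbolic
distances, and the $\varepsilon$-neighborhood of the compact invariant
set $j(\gamma)$ would violate (\ref{trap}) for small $\varepsilon$.
So $S$ is $\bC$, $\C$, $\C^*$ or a torus.

If $S$ is a torus, we replace it by the covering surface, $\C$ or $\C^*$,
which corresponds to the subgroup of the fundamental group generated by
the loop $j(\gamma)$, and we compose $h$ with the covering map.
The map $j$ lifts to this surface because $V$ retracts to $\gamma$ by a
deformation. The maps $g$ and $s$ lift because, by (\ref{local}), they
send the subgroup into itself. The covering is normal, so we can choose
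these lifts to satisfy (\ref{local}) at one point of $\gamma$. As $U$ is
connected, (\ref{local}) then holds in full, and (\ref{global}) follows
as before.

Now $S=\bC\setminus E$, where $E$ has at most two points. The involution
$s$ extends to $\bC$ and has fixed points, so it is the reflection in a
circle $X$. This circle contains the Jordan curve $j(\gamma)$, hence
$X=j(\gamma)$. By (\ref{local}), $h$ is univalent near $X$ and
$h(X)=\gamma$. The set $E$ is symmetric and disjoint from $X$, so it is
empty or a pair of symmetric points. After a fractional-linear change of
the variable, $s(z)=1/\overline{z}$ and $S$ is $\bC$ or $\C^*$.
Theorem 1 is proved.
\vspace{.1in}

For the Corollary we use, as in \cite{E12}, an earlier result of
Eremenko \cite[Theorem~2]{E89}, which was reproved in \cite{BE}:
{\em if $f$ and $g$ are rational functions of degree at least $2$, and
(\ref{semi}) holds with a function $h$ which is meromorphic in $\C^*$
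and not rational, then $f$ is a Latt\`es map.}
\vspace{.1in}

{\em Proof of the Corollary}. If a torus occurred in the proof above,
then $f$ is a Latt\`es map by definition. So we may assume that $S$ is
still a component of $W$. It is enough to show that $h$ is rational:
then $h(t)$ and $\overline{h(1/\overline{t})}$ are algebraically
dependent, which gives a polynomial relation between $z$ and
$\overline{z}$ on $\gamma$. Only the case $S=\C^*$ needs an argument.

Let $y=j(z)$, where $z\in\gamma$ is not a critical value of $f$.
Near $\pi(y)=(z,\overline{z})$, the map $P$ has finitely many inverse
branches $Q$, all of them holomorphic. Let $l_Q$ be the lift of
$Q\circ\pi$ near $y$. If $g(x)=y$, then $\pi=Q\circ\pi\circ g$ near $x$
for some $Q$. By the uniqueness of lifts, $l_Q\circ g=\id$ near $x$,
so $x=l_Q(y)$. Thus infinitely many values $y$ have only finitely many
preimages, and by Picard's theorem $g$ has no essential singularities.
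So $g(z)=cz^d$ with an integer $d\neq0$, and $|c|=1$ because
$g(X)\subset X$. If $|d|=1$, then thin symmetric annuli about $X$
violate (\ref{trap}). Hence $|d|\geq2$, and $h$ is rational by the result
quoted above. The Corollary is proved.
\vspace{.1in}

The passage from a torus to its covering cannot be omitted from the
proof of Theorem 1, as the first example in \cite{E12} shows.
\vspace{.1in}

\noindent
{\em Example.} Let $\wp$ be the Weierstrass function with periods $1$
and $i$, define $f$ by $\wp(2t)=f(\wp(t))$, and let $\gamma=\wp(\R+i/3)$.
The graph of the Schwarz function is parametrized by
$(\wp(t),\wp(t-2i/3))$; this pair of functions is used in \cite{E12} to
show that $\gamma$ is algebraic. The corresponding component of $W$ is
the period torus, with $h=\wp$, $g(t)=-2t$ and $s(t)=\overline{t}+2i/3$.
On this torus $s$ also fixes the curve $\R+5i/6$, whose image under
$\wp$ is disjoint from $\gamma$. On the covering $\C^*$ only one curve of
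fixed points remains, and
$$g(z)=z^{-2},\qquad h(z)=\wp\left(\frac{i}{3}+\frac{\log z}{2\pi i}\right).$$
\vspace{.1in}

Finally, suppose that $f(\gamma)=\gamma$ and that $\gamma$ does not meet
$J(f)$. Then $\gamma$ lies in an invariant component of the Fatou set in
which the iterates do not tend to a constant. Such a component is a
Siegel disc or a Herman ring \cite[\S16]{M}. As $\gamma$ contains the
closure of the orbit of each of its points, it is a level curve of the
modulus of the linearizing map. So, unless $f$ is a Latt\`es map, every
Jordan analytic curve which $f$ maps onto itself is either algebraic or
a level curve in a rotation domain.

\begin{thebibliography}{99}
\bibitem{BE} X. Buff and A. Epstein, From local to global analytic
conjugacies, Ergodic Theory Dynam. Systems 27 (2007), 1073--1094.
\bibitem{E89} A. Eremenko, Some functional equations connected with the
iteration of rational functions (Russian), Algebra i Analiz 1 (1989),
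102--116; English transl. in Leningrad Math. J. 1 (1990).
\bibitem{E12} A. Eremenko, Invariant curves and semiconjugacies of
rational functions, Fund. Math. 219 (2012), 263--270; arXiv:1110.6552.
\bibitem{F} P. Fatou, Sur les \'equations fonctionnelles, Bull. Soc.
Math. France 47 (1919), 161--271; 48 (1920), 33--94, 208--314.
\bibitem{I} H. Inou, Extending local analytic conjugacies, Trans. Amer.
Math. Soc. 363 (2011), 331--343.
\bibitem{JX} Z. Ji and J. Xie, Local rigidity of Julia sets,
arXiv:2302.02562.
\bibitem{M} J. Milnor, Dynamics in one complex variable, 3rd ed.,
Princeton Univ. Press, Princeton, 2006.
\bibitem{Mu} P. M\"uller, Decompositions of rational functions over real
and complex numbers and a question about invariant curves,
arXiv:1502.07336.
\bibitem{S} H. Sun, Invariant real curves arising from semiconjugacies
of rational maps, arXiv:2611.26184.
\bibitem{W} H. Weyl, Die Idee der Riemannschen Fl\"ache, Teubner,
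Leipzig, 1913.
\end{thebibliography}
\end{document}
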